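\documentclass[reprint,amssymb,amsmath,aps,prd]{revtex4-1}
\usepackage{bm}
\usepackage{amsthm}

\begin{document}
\title{Dirac history states in time dependent and gravitational fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the invariant product of Dirac history states in time dependent electromagnetic and gravitational fields. It is first shown that in every globally hyperbolic space-time this product is a probability flux of the clock conjugate to the mass, and hence never exceeds Dirac's norm. For fields which settle at early and late times, and are arbitrary in between, it is then proved to equal $\delta(m-m')$ times Dirac's product, weighted with the mean of the incoming and outgoing particle-antiparticle signs. The limiting fields need only satisfy a definiteness condition. We verify it below an explicit threshold, with no assumption on the spectrum, and for localized potentials of any strength without embedded eigenvalues. Dirac's norm is recovered exactly when no pairs are created. Closed expressions are given for an electric pulse and for Klein's step, the latter showing that the electrostatic threshold is optimal.
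\end{abstract}

\maketitle

\section{Introduction}

In the approach of Page and Wootters \cite{PW,GLM}, evolution is encoded in the correlations between a system and a quantum clock. Diaz and Rossignoli \cite{DR} carried this idea to Dirac's theory, where history states are mass eigenstates endowed with a Lorentz invariant space-time product. Their central result is that normalizing this product to $\delta(m-m')$ yields the usual Dirac norm. It was derived for free particles, and for eigenstates of a static potential whose energies are assumed to increase with the mass. Gravity was excluded. The scalar version of the formalism \cite{DMR} also treats static fields, and leaves general potentials and curved space-times open.

The same product had been studied, with a different purpose, by Finster and Reintjes \cite{FR}. They call the orthogonality of different masses the mass oscillation property, of which they distinguish a weak and a strong form. The coefficient of $\delta(m-m')$ is their fermionic signature operator. The property has been established case by case: for ultrastatic and de Sitter space-times \cite{FR}, for a plane wave \cite{FRpw}, and in flat space-time for smooth potentials whose $C^2$ norm decays as $|t|^{-2-\epsilon}$ \cite{FMR}. It fails for black holes \cite{FRo,FK}. It has also been noted recently that even in a static space-time the sign of the product need not follow that of the frequency \cite{JY}.

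In this work our aim is to obtain the product from a single mechanism, without solving Dirac's equation. We use the second clock of \cite{DR}, whose reading $\tau$ is conjugate to the mass, as in the proper time methods of Fock and St\"uckelberg \cite{FS}. It is first shown that the invariant product is always a difference of two probabilities for this clock. This gives a universal bound, and proves that the weak and strong mass oscillation properties coincide. The problem then reduces to deciding in which direction the clock runs at early and late times. We decide it by adapting the positive commutator method of scattering theory \cite{Mo,HSS}. The resulting formula allows for gravity, continuous spectrum, bound states and time dependent fields which need not vanish asymptotically. It contains the result of \cite{DR} and the potentials of \cite{FMR}.

We finally discuss the departure from Dirac's norm, which is shown to be exactly the probability of pair creation, and evaluate it in two solvable cases.

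\section{Formalism}

\subsection{History states}

We first recall the setting of \cite{DR}, written for a globally hyperbolic spin space-time with a foliation by smooth spacelike Cauchy surfaces $\mathcal{C}_t$ \cite{BS}. Units with $\hbar=c=1$ are used. A history state $|\Psi_m\rangle$ has wave function $\psi_m(x)/\sqrt{2\pi}$ and obeys the timeless equation
\begin{equation}\label{wdw}
\mathbb{J}|\Psi_m\rangle=m|\Psi_m\rangle\,,\quad \mathbb{J}=\gamma^\mu(i\nabla_\mu-eA_\mu)\,.
\end{equation}
Any mass independent matrix potential which is symmetric with respect to $\bar\phi\psi$ may be added to $\mathbb{J}$. The invariant product and Dirac's product are
\begin{eqnarray}
\langle\bar\Phi_{m'}|\Psi_m\rangle&=&\frac{1}{2\pi}\int d^4x\sqrt{-g}\;\bar\phi_{m'}\psi_m\,,\label{inv}\\
(\phi,\psi)_t&=&\int_{\mathcal{C}_t}d\Sigma_\mu\,\bar\phi\gamma^\mu\psi\,.\label{dirac}
\end{eqnarray}
For solutions of equal mass (\ref{dirac}) is conserved and we omit the subscript. The relation obtained in \cite{DR}, for the particle states mentioned above, is the case $S_m=1$ of
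\begin{equation}\label{delta}
\langle\bar\Phi_{m'}|\Psi_m\rangle=\delta(m-m')\,(\phi_m,S_m\psi_m)\,.
\end{equation}

To give (\ref{delta}) a precise meaning we follow \cite{FR} and consider families $\psi=\{\psi_m\}_{m\in\mathbb{R}}$ of solutions. They form a Hilbert space $\mathcal{K}$ with the positive product $\langle\phi,\psi\rangle=\int dm\,(\phi_m,\psi_m)$. Conditioning on the second clock gives
\begin{equation}
\psi(x,\tau)=\frac{1}{\sqrt{2\pi}}\int dm\,e^{im\tau}\psi_m(x)\,,
\end{equation}
so that the mass operator is $M=-i\partial_\tau$. We define
\begin{equation}\label{Q}
Q_{t_1t_2}(\tau)=\int_{t_1<t<t_2}\!\!d^4x\sqrt{-g}\;\bar\phi(x,\tau)\psi(x,\tau)\,.
\end{equation}
Here the families have bounded support in $m$. In a general space-time they are taken smooth and spatially compact, while for a bounded lapse square integrability suffices. Eq.\ (\ref{delta}) means that, for every $\tau$,
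\begin{equation}\label{meaning}
\lim_{t_1\to-\infty,\;t_2\to\infty}Q_{t_1t_2}(\tau)=\int dm\,(\phi_m,S_m\psi_m)\,.
\end{equation}

\subsection{The invariant product as a flux}

By Plancherel's theorem, restriction to $\mathcal{C}_t$ identifies $\mathcal{K}$ with the square integrable spinors on $\mathcal{C}_t\times\mathbb{R}_\tau$. Hence, with $\rho_t(\tau)=(\phi(\cdot,\tau),\psi(\cdot,\tau))_t$, the expression
\begin{equation}
\langle\phi,\Theta_t(\tau_0)\psi\rangle=\int_{\tau_0}^\infty d\tau\,\rho_t(\tau)
\end{equation}
defines an orthogonal projector on $\mathcal{K}$. It tests whether the second clock reads more than $\tau_0$ when the first reads $t$.

We now show that {\it in every globally hyperbolic space-time, and for every potential},
\begin{equation}\label{flux}
Q_{t_1t_2}(\tau)=\langle\phi,[\Theta_{t_2}(\tau)-\Theta_{t_1}(\tau)]\psi\rangle\,,
\end{equation}
{\it and therefore}
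\begin{equation}\label{bound}
|Q_{t_1t_2}(\tau)|\leq\|\phi\|\,\|\psi\|\,.
\end{equation}

\textit{Proof:} Eq.\ (\ref{wdw}) implies
\[\nabla_\mu(\bar\phi_{m'}\gamma^\mu\psi_m)=-i(m-m')\,\bar\phi_{m'}\psi_m\,.\]
We integrate between $\mathcal{C}_{t_1}$ and $\mathcal{C}_{t_2}$, multiply by $e^{i(m-m')\tau}/2\pi$ and integrate over both masses. The result is the integrated form of the continuity equation of \cite{DR},
\begin{equation}\label{cont}
\rho_{t_2}(\tau)-\rho_{t_1}(\tau)=-\partial_\tau Q_{t_1t_2}(\tau)\,.
\end{equation}
Both $\rho_{t_j}$ are integrable in $\tau$. Moreover, $Q_{t_1t_2}$ is a Fourier integral of an integrable function of $(m,m')$, so it vanishes for $\tau\to\infty$. Integration of (\ref{cont}) from $\tau$ to $\infty$ gives (\ref{flux}). A difference of two orthogonal projectors lies between $-1$ and $1$, which gives (\ref{bound}). \qed

For $\phi=\psi$ with $\|\psi\|=1$, Eq.\ (\ref{flux}) is a difference of two probabilities. Thus the invariant norm equals Dirac's norm if and only if the second clock is, with certainty, behind the reading $\tau$ in the far past and ahead of it in the far future.

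The bound also relates the two properties of \cite{FR}. The weak one requires that the integrand of (\ref{Q}) at $\tau=0$ be integrable over space-time, that $M$ be symmetric for the resulting product $Q$, and a bound with a state dependent constant. By Theorem 4.2 of \cite{FR}, the strong one holds precisely when, in addition, $|Q|\leq c\|\phi\|\|\psi\|$ with a uniform $c$. Eq.\ (\ref{bound}) and dominated convergence supply this with $c=1$. Hence {\it the weak and strong mass oscillation properties are equivalent, and they imply} $\|S_m\|\leq1$. Eqs.\ (\ref{flux}) and (\ref{bound}) remain valid when these properties fail \cite{note}.

\subsection{Dirac's particle in a time dependent field}\label{td}

We choose a tetrad adapted to the foliation and absorb the spatial volume element in the spinor. Eq.\ (\ref{wdw}) then becomes $i\partial_t\psi_m=H_m(t)\psi_m$ on a fixed Hilbert space, with
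\begin{equation}
H_m(t)=H_0(t)+m\Gamma(t)\,,\quad\Gamma=N\beta\,.
\end{equation}
Here $N$ is the lapse, which we assume bounded, and the integral in (\ref{inv}) is $\int dt\,(\phi_{m'},\Gamma\psi_m)_t$. We denote by $U_m(t)$ the unitary propagator from $t=0$, and by $U(t)$ its action on families. Testing (\ref{cont}) against a smooth function $f$, bounded together with $f'$, gives
\begin{equation}\label{rate}
\frac{d}{dt}\,U^\dagger f(\tau)U=U^\dagger f'(\tau)\,\Gamma\,U\,.
\end{equation}
Thus $\Gamma$ is the rate of the second clock with respect to the first. We need two definitions.

We say that the fields {\it settle} if, for $|t|$ larger than some $t_0$,
\[H_m(t)=K_m(t)+B(t)\,,\quad K_m(t)=K_0(t)+m\Gamma(t)\,,\]
and the function
\begin{equation}\label{settle}
b(t)=\|\dot K_0(K_0+i)^{-1}\|+\|\dot\Gamma\|+\|B\|
\end{equation}
is integrable over $|t|\geq t_0$. Here $K_0(t)$ is self-adjoint on a fixed domain and $C^1$ in norm as an operator from that domain, $\Gamma(t)$ is $C^1$ in norm, and $B(t)$ is bounded, hermitian and strongly continuous. Only unitarity is required for $|t|<t_0$. The operators $K_m(t)$ then have limits $K_m^{\rm in}$ and $K_m^{\rm out}$ for $t\to\mp\infty$ (Appendix \ref{A}). In flat space-time this covers an electric field with $\int dt\,\|\mathbf{E}\|_\infty<\infty$, in the temporal gauge and with any magnetic field. It also covers a bounded potential which approaches its limit as slowly as $v(\mathbf{x})/\ln|t|$.

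Next, let $K_m=K_0+m\Gamma$ be time independent. We say that a point $E$ of its spectrum has {\it sign} $s_m(E)=\pm1$ if
\begin{equation}\label{sign}
\pm\,\Pi\,\Gamma\,\Pi\geq c\,\Pi
\end{equation}
for some $c>0$, where $\Pi$ is the spectral projector of $K_m$ for some open interval around $E$. This is a Mourre estimate \cite{Mo} with conjugate operator $\tau$, and is analogous to the notion of a spectral point of definite type \cite{LMM}. For a simple isolated level it reduces to $s_m={\rm sgn}(dE/dm)$, the sign met in \cite{DR,DMR}. We call the mass $m$ {\it regular} if every point of the spectrum has a sign. The function $s_m$ is then locally constant on the spectrum. Explicit criteria are given in Sec.\ \ref{static}.

Our main result is the following. {\it Suppose that the fields settle, and that almost every mass in a bounded interval $I$ is regular for both $K_m^{\rm in}$ and $K_m^{\rm out}$. Then for these masses the strong limits}
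\begin{equation}\label{Z}
Z_m^{\rm in/out}=\lim_{t\to\mp\infty}U_m^\dagger(t)\,s_m(K_m^{\rm in/out})\,U_m(t)
\end{equation}
{\it exist, each with the sign function of its own limit Hamiltonian, and all families with masses in $I$ satisfy Eq.\ (\ref{delta}) with}
\begin{equation}\label{main}
S_m=\tfrac12\left(Z_m^{\rm in}+Z_m^{\rm out}\right)\,.
\end{equation}

\textit{Proof:} In view of (\ref{flux}), it is enough to prove that, strongly on these families and for every $\tau_0$,
\begin{equation}\label{lim}
\Theta_t(\tau_0)\to\left\{\begin{array}{ll}\frac12(1+Z^{\rm out})\,,&t\to+\infty\\[2pt] \frac12(1-Z^{\rm in})\,,&t\to-\infty\end{array}\right.\,.
\end{equation}
We treat $t\to+\infty$. The other limit follows by reversing both $t$ and $\tau$. The estimate below follows the pattern of minimal velocity bounds \cite{HSS}.

We first remove $B$. Let $U^0$ be the propagator with $B$ omitted for $t>t_0$. The operator $U^{0\dagger}U$ has derivative bounded by $\|B\|$, so it converges in norm to a unitary $W$ which acts separately on each mass. The limits in (\ref{Z}) and (\ref{lim}) for $U$ are those for $U^0$, conjugated with $W$. We may thus set $B=0$.

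Two facts are shown in Appendix \ref{A}. First, for $\chi\in C_c^\infty(\mathbb{R})$ and bounded $m$,
\begin{equation}\label{der}
\|\partial_t\chi(K_m(t))\|\leq Cb(t)\,,\quad\|\partial_m\chi(K_m(t))\|\leq C\,.
\end{equation}
Second, there is a self-adjoint $\tilde K_m$, with the same spectrum as $K_m^{\rm out}$, such that both $U_m^\dagger\chi(K_m(t))U_m$ and $U_m^\dagger\chi(K_m^{\rm out})U_m$ tend strongly to $\chi(\tilde K_m)$ for every bounded continuous $\chi$. In particular $Z_m^{\rm out}=s_m(\tilde K_m)$ exists for regular $m$.

We now localize in mass and energy. Let $E_0$ have sign $+1$ for $K_{m_0}^{\rm out}$. Choose real smooth cutoffs $\chi,\chi_1,\chi_2$ supported in the interval of (\ref{sign}), with $\chi(E_0)=1$ and each equal to $1$ near the support of the preceding one. Evaluated at $K_m(t)$, they satisfy
\[\chi_2\,\Gamma(t)\,\chi_2\geq c\,\chi_2^2-c/2\]
for $m$ near $m_0$ and large $t$, by (\ref{sign}) and norm continuity. Multiplying on both sides by $\chi_1$, and setting $\theta=c/2$,
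\begin{equation}\label{mourre}
\chi_1(K_m(t))\,[\Gamma(t)-\theta]\,\chi_1(K_m(t))\geq0\,.
\end{equation}
Choose likewise cutoffs $\eta,\eta_1$ supported in this range of masses, with $\eta(m_0)=1$. Let $\Xi(t)$ and $\Xi_1(t)$ act on families as $\eta(m)\chi(K_m(t))$ and $\eta_1(m)\chi_1(K_m(t))$. For a normalized $\psi$ with masses in $I$ we set
\[\xi(t)=U^\dagger\,\Xi(t)\,U\psi\,,\quad\zeta(t)=U\xi(t)\,.\]
Since $\Xi(t)$ commutes with $K_m(t)$, Eq.\ (\ref{der}) gives $\|\dot\xi\|\leq Cb(t)$. The limit of $\xi(t)$ is $\xi_\infty=\{\eta(m)\chi(\tilde K_m)\psi_m\}$. Taking $t\to\infty$ in (\ref{mourre}) shows that all spectral points in the support of $\eta\chi$ have sign $+1$, so $Z^{\rm out}\xi_\infty=\xi_\infty$.

We next show that the second clock runs forward in this state. Let $f$ vanish on $(-\infty,-2]$, equal $1$ on $[-1,\infty)$, and have $f'=q^2$ with $q\in C_c^\infty(\mathbb{R})$ real. Denote by $f_t$ and $q_t$ these functions evaluated at $(\tau-\theta t)/R$, with $R\geq1$. By (\ref{rate}), $F(t)=\langle\zeta,f_t\zeta\rangle$ satisfies
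\begin{equation}\label{Fdot}
\dot F\geq\frac1R\langle q_t\zeta,(\Gamma-\theta)\,q_t\zeta\rangle-Cb(t)\,.
\end{equation}
The operator $e^{ik\tau/R}$ shifts the mass by $k/R$, so (\ref{der}) gives $\|[e^{ik\tau/R},\Xi_1]\|\leq C|k|/R$. Fourier expansion of $q$ then gives $\|[q_t,\Xi_1]\|\leq C/R$. Since $\zeta=\Xi_1\zeta$, we obtain $q_t\zeta=\Xi_1q_t\zeta+O(1/R)$. Together with (\ref{mourre}) this leads to
\begin{equation}
\dot F\geq-C/R^2-Cb(t)\,,
\end{equation}
with $C$ independent of $R$ and $t$.

We integrate from a large $T_0$ to $T$, with $R=\theta T/4$. The function $f_T$ vanishes for $\tau<\theta T/2$, so $F(T)\leq\|\Theta_T(\tau_0)\xi(T)\|^2$ for large $T$. On the other hand, $f_{T_0}\to1$ strongly as $R\to\infty$. Therefore
\begin{equation}
\liminf_{T\to\infty}\|\Theta_T(\tau_0)\xi_\infty\|^2\geq\|\xi(T_0)\|^2-C\!\int_{T_0}^\infty\!b\,dt\,.
\end{equation}
The right hand side tends to $\|\xi_\infty\|^2$ for $T_0\to\infty$. As $\Theta_T$ is a projector, $\Theta_T(\tau_0)\xi_\infty\to\xi_\infty$. If $E_0$ has sign $-1$, the same argument with $-\tau$ in place of $\tau$ gives $Z^{\rm out}\xi_\infty=-\xi_\infty$ and $\Theta_T(\tau_0)\xi_\infty\to0$. Hence (\ref{lim}) holds on all the vectors $\xi_\infty$.

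It remains to see that they span a dense subspace. Countably many of the open sets $\{\eta(m)\chi(E)\neq0\}$ cover all pairs $(m,E)$ which have a sign. A family $\phi$ with masses in $I$ and orthogonal to all $\xi_\infty$ satisfies $\eta(m)\chi(\tilde K_m)\phi_m=0$ for each of these cutoffs and almost every $m$. For regular $m$ they cover the whole spectrum of $\tilde K_m$, so $\phi=0$. Since $\|\Theta_t\|\leq1$, Eq.\ (\ref{lim}) follows. \qed

The argument is local in $(m,E)$. If only part of the spectrum of a static Hamiltonian has a sign, it applies to that part, which includes the isolated levels with $dE/dm>0$ of \cite{DR}. For de Sitter space, an interpolation between the two asymptotic splittings was found in \cite{FR}.

Under the conditions of Appendix \ref{C}, the integral in (\ref{meaning}) also converges absolutely, as the definitions of \cite{FR} demand. In particular, the strong mass oscillation property holds in flat space-time for every smooth potential with $\int dt\,\|B(t)\|_{C^1}<\infty$, in place of the $|t|^{-2-\epsilon}$ decay of \cite{FMR}.

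\subsection{Static fields and gravity}\label{static}

We now establish regularity. For a static metric $ds^2=N^2dt^2-h_{ij}dx^idx^j$ and static potentials, the Hamiltonian is (see e.g.\ \cite{Ob})
\begin{equation}
K_m=D_N+V+mN\beta\,,\quad D_N=N^{1/2}DN^{1/2}\,.
\end{equation}
Here $V=eA_0$, and $D$ is the Dirac operator of the slice, coupled to a smooth vector potential. It satisfies $\{D,\beta\}=0$ and $[D,N]=-i\bm\alpha\cdot\nabla N$. We take $m>0$, a complete slice, and a smooth $N$ with $N$, $1/N$ and $\nabla N$ bounded. Then $D_N$ is essentially self-adjoint \cite{Ch}. For any constant $E_*$, the previous relations give
\begin{equation}\label{anti}
\{K_m-E_*,\Gamma\}=2N\big[mN+(V-E_*)\beta-\tfrac i2\bm\alpha\cdot\nabla N\,\beta\big]\,.
\end{equation}

We first show that {\it if for some constant $E_*$}
\begin{equation}\label{crit}
\sup_{\mathbf{x}}\;\frac{(V-E_*)^2+|\nabla N|^2/4}{N^2}<m^2\,,
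\end{equation}
{\it then $m$ is regular and} $s_m(E)={\rm sgn}(E-E_*)$.

\textit{Proof:} The last two terms in the bracket of (\ref{anti}) are hermitian and anticommute. Their sum has norm $\sqrt{(V-E_*)^2+|\nabla N|^2/4}$, so (\ref{crit}) implies
\begin{equation}\label{pos}
\{K_m-E_*,\Gamma\}\geq c>0\,.
\end{equation}
For a normalized $u$ with energy in $(E-\epsilon,E+\epsilon)$, this gives $2(E-E_*)(u,\Gamma u)\geq c-2\epsilon\|\Gamma\|$. For small $\epsilon$ it follows that $E_*$ is not in the spectrum, and that (\ref{sign}) holds with the stated sign. \qed

No assumption on the magnetic field, the spatial curvature, the decay at infinity or the type of spectrum is involved. In flat space-time, (\ref{crit}) reads $\sup V-\inf V<2m$. For pure gravity it requires only that the proper acceleration $|\nabla N|/N$ of static observers stay uniformly below $2m$.

Stronger fields are allowed if they are localized. Suppose that $\|Vu\|\leq a\|D_Nu\|+a'\|u\|$ with $a<1$, and that one of the following holds:
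\begin{itemize}
\item[(i)] The slice is compact.
\item[(ii)] $N\leq1$; at infinity $N\to1$, $\nabla N\to0$ and $V\to0$; and for almost every $m$ there is no eigenvalue with $|E|>m$.
\end{itemize}
Then {\it almost every $m>0$ is regular, with $s_m={\rm sgn}(dE/dm)$ on the discrete levels and $s_m={\rm sgn}\,E$ on the rest of the spectrum.} The proof is given in Appendix \ref{B}. The condition on $V$ admits bounded potentials of any strength and, by Hardy's inequality, a Coulomb potential $-\nu/r$ in flat space with $|\nu|<1/2$. Conditions for the absence of embedded eigenvalues can be found in \cite{BG}.

These two criteria make the hypothesis of Sec.\ \ref{td} explicit. If the fields are static at all times, then $Z_m^{\rm in}=Z_m^{\rm out}$ and
\begin{equation}\label{st}
\langle\bar\Phi_{m'}|\Psi_m\rangle=\delta(m-m')\,(\phi_m,s_m(K_m)\psi_m)\,.
\end{equation}
Dirac's norm is thus recovered for all particle states, {\it also in the presence of gravity}. The lapse which multiplies the mass in the Hamiltonian is the same one that enters the measure $\sqrt{-g}$.

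\section{Invariant norm and pair creation}

Eq.\ (\ref{main}) allows the invariant norm to differ from Dirac's norm. We now identify the difference and evaluate it in two examples.

\subsection{The norm defect}

Let $P_\pm^{\rm in}=(1\pm Z_m^{\rm in})/2$, and similarly $P_\pm^{\rm out}$. We take these projectors as the definition of asymptotic particles and antiparticles. Under (\ref{crit}) they give the usual splitting by frequency. From (\ref{main}),
\begin{subequations}\label{pair}
\begin{eqnarray}
S_m&=&P_+^{\rm in}-P_-^{\rm out}\,,\\
1-S_m^2&=&P_+^{\rm in}P_-^{\rm out}P_+^{\rm in}+P_-^{\rm in}P_+^{\rm out}P_-^{\rm in}\,.\label{pairb}
\end{eqnarray}
\end{subequations}
An incoming particle, $P_+^{\rm in}\psi_m=\psi_m$, with unit Dirac norm therefore has
\begin{equation}\label{defect}
\langle\bar\Psi_{m'}|\Psi_m\rangle=(1-w)\,\delta(m-m')\,,\quad w=\|P_-^{\rm out}\psi_m\|^2\,.
\end{equation}
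The transition probability $w$ is the one which governs pair creation. In the second quantized theory, the traces of the two terms in (\ref{pairb}) are the mean numbers of antiparticles and particles created from the incoming vacuum \cite{Th}. Their sum is then
\begin{equation}
\mathcal{N}={\rm Tr}\,(1-S_m^2)\,.
\end{equation}
Hence {\it the invariant product reduces to Dirac's product for all incoming particles, and to its negative for all incoming antiparticles, if and only if} $\mathcal{N}=0$.

\subsection{Examples}

\subsubsection{Electric pulse}

Consider the homogeneous field $E_z=\mathcal{E}/\cosh^2(t/T)$ in the temporal gauge. Its potential has different limits in the past and in the future, so it lies outside the settings of \cite{DR,FMR}. It settles, and both limits satisfy (\ref{crit}). For each momentum and spin the dynamics is two dimensional, with the known transition probability \cite{NN}
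\begin{equation}
w_{\mathbf p}=\frac{\sinh[\pi T(\lambda+d)]\,\sinh[\pi T(\lambda-d)]}{\sinh(\pi T\omega_+)\,\sinh(\pi T\omega_-)}\,.
\end{equation}
Here $\lambda=|e\mathcal{E}|T$, $\omega_\pm=\sqrt{m^2+p_\perp^2+(p_z\pm\lambda)^2}$ and $d=(\omega_+-\omega_-)/2$. In each block $Z_m^{\rm in}$ and $Z_m^{\rm out}$ are traceless, so by (\ref{pair}) the eigenvalues of $S_m$ are $\pm\sqrt{1-w_{\mathbf p}}$. For $T\to\infty$ at fixed momentum, the factor in (\ref{defect}) tends to $1-e^{-\pi(m^2+p_\perp^2)/|e\mathcal{E}|}$.

\subsubsection{Klein's step}

We finally show that the constant in $\sup V-\inf V<2m$ cannot be increased. Take, in $1+1$ dimensions, $V=0$ for $x<0$ and $V=V_0>2m$ for $x>0$, and consider families with energies in $m<E<V_0-m$.

The wave operators for this problem exist and are complete \cite{RB}. Thus, for $t\to\pm\infty$, each solution approaches in norm the sum of two solutions for the constant potentials $0$ and $V_0$, located on the left and on the right. By dominated convergence the same holds in $\mathcal{K}$. The left part has sign $+1$, since $E>m$, and the right part has sign $-1$, since $E-V_0<-m$. Applying (\ref{lim}) to each part, and then (\ref{flux}), we obtain again Eq.\ (\ref{main}). In the basis of waves incoming from the left and from the right,
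\[Z_m^{\rm in}=\sigma_3\,,\quad Z_m^{\rm out}=\mathsf{s}^\dagger\sigma_3\,\mathsf{s}\,,\]
where $\mathsf{s}(E)$ is the unitary scattering matrix, with the reflection amplitudes on its diagonal.

Hence $S_m$ is traceless and $S_m^2=|r|^2$, with $r$ the reflection amplitude. Continuity of the spinor at $x=0$ gives $r=(1-\kappa)/(1+\kappa)$, so the eigenvalues of $S_m$ are
\begin{equation}
\pm\frac{\kappa-1}{\kappa+1}\,,\quad\kappa=\sqrt{\frac{(V_0-E+m)(E+m)}{(V_0-E-m)(E-m)}}\,.
\end{equation}
They lie strictly between $-1$ and $1$. For any $V_0>2m$, no state in this energy range has its Dirac norm as invariant norm, although the field is static.

\section{Conclusions}

We have shown that the invariant product of Dirac history states is a flux of the clock conjugate to the mass. This holds in any globally hyperbolic space-time and bounds the product by Dirac's norm. When the fields settle to regular limits, the product is diagonal in the mass and is given by the mean of the incoming and outgoing signs. The normalization of \cite{DR} thereby extends to continuous spectra and to static gravity. In time dependent fields it is corrected by exactly the probability of pair creation.

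Eq.\ (\ref{main}) has not been established here for fields which never settle, such as periodic ones, and it does not apply at horizons, where the lapse vanishes. In those cases Eq.\ (\ref{flux}) still reduces the problem to the asymptotic distribution of a single observable.

\appendix

\section{Asymptotic energy}\label{A}

Let $t\geq t_0$, with $m$ in a bounded set. Since $\Gamma$ is uniformly bounded, (\ref{settle}) gives $\|\dot K_m(K_m+i)^{-1}\|\leq Cb(t)$. The operator $Y=(K_m(t)+i)(K_m(t_0)+i)^{-1}$ obeys $\dot Y=\dot K_m(K_m+i)^{-1}Y$, so $Y$ and $Y^{-1}$ converge in norm. Hence $K_m(t)$ has a symmetric limit $K_m^{\rm out}$ on the common domain, with
\[\|(K_m^{\rm out}-K_m(t))(K_m(t)+i)^{-1}\|\to0\,.\]
The limit is self-adjoint by the Kato-Rellich theorem, and the resolvents converge in norm.

For $z$ in a compact set, the derivatives of $(K_m(t)-z)^{-1}$ with respect to $t$ and $m$ are bounded by $Cb(t)/|{\rm Im}\,z|^2$ and $C/|{\rm Im}\,z|^2$. Eq.\ (\ref{der}) then follows from the Helffer-Sj\"ostrand formula \cite{Da},
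\[\chi(K)=\frac1\pi\int d^2z\;\partial_{\bar z}\tilde\chi(z)\,(K-z)^{-1}\,,\]
where $\tilde\chi$ is a compactly supported extension of $\chi$ with $|\partial_{\bar z}\tilde\chi|\leq C|{\rm Im}\,z|^2$.

For $B=0$ the propagator preserves the common domain (Theorem X.70 of \cite{RS}). The operator $G(t)=U_m^\dagger(K_m+i)^{-1}U_m$ satisfies
\[\dot G=-GX\,,\quad X=U_m^\dagger\dot K_m(K_m+i)^{-1}U_m\,,\]
with $\|X\|$ integrable. Thus $G(t)=G(t_0)L(t)$, where $L(t)$ converges in norm to an invertible operator, and the limit $G_\infty$ is injective. The operator $1-2iG_\infty$ is a norm limit of unitaries and has no eigenvalue $1$. It is therefore the Cayley transform of a self-adjoint $\tilde K_m$, with $G_\infty=(\tilde K_m+i)^{-1}$.

Both $U_m^\dagger K_m(t)U_m$ and $U_m^\dagger K_m^{\rm out}U_m$ then tend to $\tilde K_m$ in the norm resolvent sense. Their bounded continuous functions converge strongly, and those vanishing at infinity converge in norm (Theorem VIII.20 of \cite{RS}). For the latter we obtain $\|\chi(\tilde K_m)\|=\|\chi(K_m^{\rm out})\|$, so the two spectra coincide.

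\section{Localized fields}\label{B}

We begin with the energies $|E|\geq m$ in case (ii). Let $v_n\to0$ weakly, with $(K_m-E)v_n\to0$. The norms $\|D_Nv_n\|$ and $\|Vv_n\|$ are bounded, and by Rellich's theorem $v_n\to0$ in $L^2$ on compact sets. Eq.\ (\ref{anti}) with $E_*=0$ and the conditions at infinity then give
\begin{equation}\label{weyl}
E\,(v_n,\Gamma v_n)=m\|v_n\|^2+o(1)\,.
\end{equation}
Since $\|\Gamma\|\leq1$, the essential spectrum lies in $|E|\geq m$.

Consider now eigenvectors at a threshold, $K_mu=\pm mu$ and $K_{m'}u'=\pm m'u'$. They satisfy $(m-m')(u',(1\mp\Gamma)u)=0$, where $1\mp\Gamma\geq0$. The vectors $(1\mp\Gamma)^{1/2}u$ of different masses are thus orthogonal. By separability, they vanish except for countably many $m$. For almost every $m$, any eigenvector with $|E|\geq m$ therefore satisfies $\Gamma u=(m/E)u$.

For such $m$, let $|E|\geq m$ and $(K_m-E)u_n\to0$ with $\|u_n\|=1$. Any subsequence has a further one with $u_n=u+v_n$, where $K_mu=Eu$ and $v_n\to0$ weakly. By (\ref{weyl}), $(u_n,\Gamma u_n)\to m/E$. If (\ref{sign}) failed with the sign of $E$, there would be such a sequence with ${\rm sgn}(E)(u_n,\Gamma u_n)<1/n$. Hence $s_m(E)={\rm sgn}\,E$.

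We turn to the discrete levels, which in case (i) are the whole spectrum. Locally in $(m,E)$ they form finitely many analytic branches $E_k(m)$, whose slopes are the eigenvalues of $\Gamma$ compressed to the eigenspace (Chap.\ VII of \cite{Ka}). A level thus has the sign of $dE_k/dm$, unless a slope vanishes or distinct branches cross. If no branch is constant, this happens for only countably many masses.

Suppose that a branch has the constant value $E$. This energy stays outside the essential spectrum for all larger masses, so by analytic continuation it is an eigenvalue for all of them. A normalized eigenvector satisfies $(D_N+m\Gamma)u=(E-V)u$, and $\{D_N,\Gamma\}$ is bounded. With $y=\|D_Nu\|$ we find
\[y^2+m^2(\inf N)^2-Cm\leq(ay+a'+|E|)^2\,.\]
The right hand side is at most $y^2+(a'+|E|)^2/(1-a^2)$, which is impossible for large $m$. \qed

\section{Absolute convergence}\label{C}

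Assume that the fields settle and that $K_m(t)$ satisfies (\ref{pos}) at some mass $m_0$, uniformly for $t\geq t_0$. It then does so for all $m\geq m_0$, since the anticommutator increases by $2(m-m_0)\Gamma^2$. Assume also that
\[b_1(t)=\|(K_0+i)B(K_0+i)^{-1}\|\]
is integrable, and that the same conditions hold for $t\leq-t_0$. We show that the integral in (\ref{meaning}) converges absolutely for families with compact mass support in $(m_0,\infty)$ and finite $\|K_0\psi\|$ at $\pm t_0$. The argument is a time dependent form of Kato's commutator estimate \cite{Ka2}.

Let $\psi(t)$ be the evolved family, $\hat K=K_0(t)+M\Gamma(t)-E_*$ and $\varphi=\hat K\psi$. Both $\psi$ and $\varphi$ solve the evolution equation generated by $K_m(t)$, with sources bounded by $C(b+b_1)(\|\varphi\|+\|\psi\|)$. By Gronwall's inequality, $\|\varphi(t)\|$ is bounded.

Choose a real Schwartz function $q$ with $q(\tau_0)\neq0$, whose Fourier transform has such a small support that $q(\tau)\psi$ contains only masses above $m_0$. Let $f'=q^2$. Then $F=\mathrm{Re}\,\langle\varphi,f(\tau)\psi\rangle$ is bounded, and by (\ref{rate})
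\[\dot F=\mathrm{Re}\,\langle q\varphi,\Gamma q\psi\rangle+O(b+b_1)\,.\]
Now $q\varphi=\hat Kq\psi+i\Gamma q'\psi$. The last term does not contribute to the real part, because $\Gamma^2qq'$ is hermitian. Eq.\ (\ref{pos}) then gives
\begin{equation}
\dot F\geq\tfrac c2\|q\psi(t)\|^2-C(b+b_1)\,,
\end{equation}
so that $\int_{t_0}^\infty dt\,\|q\psi(t)\|^2<\infty$. The past is treated in the same way.

Since $q\psi$ has bounded mass support, the Cauchy-Schwarz inequality gives $|q(\tau_0)|\,\|\psi(t,\tau_0)\|\leq C\|q\psi(t)\|$. Thus $\|\psi(t,\tau_0)\|$ is square integrable in $t$, and likewise for $\phi$. As the lapse is bounded, $\bar\phi(x,\tau_0)\psi(x,\tau_0)$ is integrable over space-time. \qed

The case quoted in Sec.\ \ref{td} is $K_0=\bm\alpha\cdot\mathbf{p}$ and $\Gamma=\beta$, for which $\{K_m,\Gamma\}=2m$ and $b+b_1\leq C\|B\|_{C^1}$. Static fields satisfying (\ref{crit}) are covered with $b=b_1=0$.

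\begin{thebibliography}{99}
\bibitem{note} For black holes a principal value term is added to (\ref{delta}) \cite{FRo,FK}. Its limits for $\tau\to\pm\infty$ are opposite, so (\ref{bound}) still bounds the coefficient of $\delta(m-m')$ by $1$ in our normalization, where a free particle has $S_m=1$. Those works quote the bound $2$, and \cite{FRo} lists eigenvalues above $1$. We have not traced their normalization factors.
\end{thebibliography}

\end{document}
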